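\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cQ{\mathcal Q}
\def\cU{\mathcal U}
\def\fI{\mathfrak I}
\def\E{\mathbb E}
\def\PG{{\rm PG}}
\def\GF{{\rm GF}}
\def\PGL{{\rm PGL}}
\def\im{\operatorname{Im}}

\title{Unitals of $\PG(2,q^2)$ containing at least one conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unitals of $\PG(2,q^2)$ found by Baker--Ebert and by Hirschfeld--Sz\H{o}nyi are unions of conics, and Durante and Siciliano proved that no other unital has this property. We show that a single conic is enough: for every sufficiently large prime power $q$, in any characteristic, a unital containing an irreducible conic is of Baker--Ebert--Hirschfeld--Sz\H{o}nyi type. The same holds for every $q$, however small, that satisfies an explicit condition on Jacobi sums.
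\end{abstract}

\section{Introduction}

Several point sets with two intersection numbers in Desarguesian planes are built from conics. In even characteristic there are the maximal arcs of Denniston \cite{d} and Mathon \cite{ma}. In odd characteristic there is a family of unitals, which is the subject of this paper.

Let $q=p^h$ with $p$ prime. A set of $q^3+1$ points of $\PG(2,q^2)$ is a {\em unital} if every line contains either one of its points (a {\em tangent}) or $q+1$ of them. A point lies on one tangent if it belongs to the unital, and on $q+1$ tangents otherwise.

For $q$ odd and $t$ a non-square of $\GF(q^2)$, Baker and Ebert \cite{be} and Hirschfeld and Sz\H{o}nyi \cite{hs} showed that the $q$ conics
\[
2yz-x^2+az^2=0,\qquad a\in t\,\GF(q),
\]
together form a unital. It belongs to the family of Buekenhout and Metz \cite{b,m}, and its projective images are said to be of {\em BEHS-type}.

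Durante and Siciliano \cite{ds} proved that a unital which is a union of conics is of BEHS-type. Their proof compares the conics in pairs and triples, and ends with a theorem of Blokhuis \cite{bl}. Semiovals that are unions of conics were studied by Dover and Mellinger \cite{dm}. Donati and Durante \cite{dd} characterized the unitals of BEHS-type by an elementary abelian group of $q^2$ projectivities. In these results the hypothesis involves every point of the set. A conic accounts for only $q^2+1$ of the $q^3+1$ points of a unital, and this suggests a stronger question:

{\em Is every unital of $\PG(2,q^2)$ that contains an irreducible conic of BEHS-type?}

We give a positive answer for all but finitely many $q$.

\begin{theorem}\label{main}
There is an absolute constant $q_0$ with the following property. If $q\ge q_0$ is a prime power and a unital $\cU$ of $\PG(2,q^2)$ contains an irreducible conic, then $q$ is odd and $\cU$ is of BEHS-type.
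\end{theorem}

The lower bound on $q$ is needed only to control certain Jacobi sums. For $q$ odd, let $\phi$ be the quadratic character of $\GF(q^2)$. Call $q$ {\em exceptional} if some multiplicative character $\chi$ of $\GF(q^2)$ with $\chi^q\notin\{\bar\chi,\chi\phi\}$ has a rational Jacobi sum $J(\chi,\phi)=\sum_x\chi(x)\phi(1-x)$.

\begin{theorem}\label{exact}
If $q$ is odd and not exceptional, then every unital of $\PG(2,q^2)$ containing an irreducible conic is of BEHS-type.
\end{theorem}

By a theorem of Akiyama \cite{ak}, a prime $q$ can be exceptional only if $q\equiv17,19\pmod{24}$ or $q\equiv41,49\pmod{60}$. We do not settle the question for the finitely many exceptional $q<q_0$. The constant $q_0$ is effective, but we have not computed it.

The proofs use harmonic analysis on the internal points of the conic, together with the tight Krein condition for the elliptic quadric $Q^-(5,q)$. They do not use the theorems of \cite{bl,ds}.

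\section{Proof of Theorem \ref{main}}

Put $Q=q^2$, $F=\GF(Q)$ and $\delta=2/(q+1)$. We start with two observations from \cite{ds}. Let $\cC$ be an irreducible conic in a unital $\cU$. The $Q$ secants of $\cC$ through a point $P\in\cC$ are not tangent to $\cU$, so $\cC$ and $\cU$ have the same tangent at $P$. For $q$ even, the nucleus of $\cC$ would then lie on $Q+1$ tangents to $\cU$. So $q$ is odd, as we assume from now on, and $\cU\setminus\cC$ lies in the set $\fI$ of the $Q(Q-1)/2$ internal points of $\cC$.

Call $S\subseteq\fI$ {\em uniform} if all secants of $\cC$ contain the same number $n$ of points of $S$. A secant has $(Q-1)/2$ internal points, so the {\em density} $|S|/|\fI|$ equals $2n/(Q-1)$. Thus $\cU\setminus\cC$ is uniform of density $\delta$.

Identify the point $x=(x_0,x_1,x_2)$ with the form $x_0X^2+2x_1XY+x_2Y^2$, and let $\cC$ have equation $\Delta(x)=x_1^2-x_0x_2=0$. Then $x\in\fI$ if and only if $\Delta(x)$ is a non-square. The group $G=\PGL(2,Q)$ acts on $\fI$ by linear substitutions. Fix a non-square $\nu\in F$ and a set $R\subset F^2$ of representatives of the points of $\PG(1,Q)$. Let $\cB$ be the family of the sets
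\[
B(v,t)=\{x\in\fI:\ \Delta(x)/x(v)^2\in t\,\GF(q)^*\},\qquad v\in R,\ t\text{ a non-square}.
\]
For $B\in\cB$, the set $\cC\cup B$ is a unital of BEHS-type, so $B$ is uniform of density $\delta$. Each $B$ consists of $q-1$ conics with their common point removed. Hence
\begin{equation}\label{meet}
|B\cap B'|\le4(q-1)^2\le4|B|/q\qquad\text{for distinct }B,B'\in\cB.
\end{equation}
Theorem \ref{main} follows from the next statement, in which the external lines of $\cC$ play no role.

\begin{theorem}\label{uniform}
For $q$ odd and sufficiently large, every non-empty uniform set of density at most $\delta$ belongs to $\cB$.
\end{theorem}

We prove this in five steps. All $O$- and $o$-estimates are for $q\to\infty$ and are uniform in all other data, including $p$.

\medskip
{\bf Step 1.} {\em Functions with sum zero on every secant.}

We write $\E$ for the mean over $\fI$, and put $\langle f,f'\rangle=\E(f\bar f')$ and $\|f\|^2=\langle f,f\rangle$. Let $\cK$ be the $G$-module of complex functions on $\fI$ with sum zero on every secant. If $S$ is uniform of density $\mu$, then $1_S-\mu\in\cK$.

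For a character $\chi$ of $F^*$ with $\chi^2\ne1$, let $V_\chi$ be the span of the functions
\[
e_{\chi,v}(x)=\chi\bigl(x(v)^2/\Delta(x)\bigr),\qquad v\in R.
\]
The group $G$ permutes them up to factors of modulus $1$. Let $L=F(\sqrt\nu)$, with norm $N$ to $F$. The stabilizer of an internal point is dihedral of order $2(Q+1)$, and $Q\equiv1\pmod4$. The character table of $G$ (see \cite{ps}) therefore shows that the space of functions on $\fI$ is the sum of the following pairwise non-isomorphic irreducible modules:
\begin{itemize}
\item the constants;
\item the spaces $V_\chi$, one for each class $\{\chi,\bar\chi,\chi\phi,\bar\chi\phi\}$, of dimension $Q$ if $\chi$ has order $4$ and $Q+1$ otherwise;
\item the cuspidal modules $\pi_\theta=\pi_{\bar\theta}$, where $\theta$ is a character of $L^*/F^*$ with $\theta^2\ne1$ and $\theta(\sqrt\nu)=-1$.
\end{itemize}
The character of $\pi_\theta$ is $Q-1$ at the identity, $-1$ at the other unipotent elements, $0$ at the other split elements, and $-\theta(z)-\theta(\bar z)$ at an element with eigenvalues $z,\bar z\in L\setminus F$. Each $V_\chi$ is closed under complex conjugation, so a real function has a real component in it.

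\begin{lemma}\label{frame}
For $f\in V_\chi$ we have $\|f\|^2\le\sum_{v\in R}|\langle f,e_{\chi,v}\rangle|^2\le2\|f\|^2$.
\end{lemma}
\begin{proof}
To find the Gram matrix of the $e_{\chi,v}$, it suffices to consider the vectors $(1,0)$ and $(0,1)$, for which the inner product is $\E\,\chi^2(x_0/x_2)$. The map $x\mapsto(tx_0,x_1,x_2/t)$ shows that this is $0$ if $\chi^4\ne1$. If $\chi^2=\phi$ it is $-1/Q$, because $\sum_{x_1}\phi(x_1^2-n)=-1$ for $n\ne0$. So the non-zero eigenvalues of the Gram matrix are $1$ or $1+1/Q$.
\end{proof}

For Gauss sums we refer to \cite{bew}. Let $\psi$ be the canonical additive character of $F$, let multiplicative characters vanish at $0$, and put $g(\chi)=\sum_x\chi(x)\psi(x)$. For $\chi\ne1$ we have $|g(\chi)|=q$ and $g(\chi)g(\bar\chi)=\chi(-1)Q$; moreover $g(\phi)=\pm q$. For $\chi^2\ne1$ put $j(\chi)=g(\chi)/g(\chi\phi)=J(\chi,\phi)/g(\phi)$. Then
\begin{equation}\label{rules}
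j(\chi^p)=j(\chi),\qquad j(\bar\chi)=j(\chi\phi)=j(\chi)^{-1}.
\end{equation}
By Stickelberger's theorem, the $p$-adic valuations of a Gauss sum of order $d$ over $\GF(p^n)$ are the sums of fractional parts $\sum_{i=0}^{n-1}\{up^i/d\}$, where $u$ is a unit modulo $d$.

The next two lemmas concern the orthogonality of vectors fixed by a split and a non-split torus, a problem studied by Anandavardhanan and Jana \cite{aj}. We prove directly what we need.

\begin{lemma}\label{principal}
If $V_\chi\subseteq\cK$, then $j(\chi)=\pm1$.
\end{lemma}
\begin{proof}
The internal points of the secant $x_1=0$ are the points $(1,0,-n)$ with $n$ a non-square. The sum of $e_{\chi,(1,1)}$ over them is
\[
\tfrac12\bigl(J(\bar\chi,\chi^2)-J(\bar\chi\phi,\chi^2)\bigr)
=\tfrac12\chi(-1)Q\,g(\chi^2)\bigl(g(\chi)^{-2}-g(\chi\phi)^{-2}\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{cusp}
No cuspidal module is contained in $\cK$.
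\end{lemma}
\begin{proof}
Suppose that $\pi_\theta\subseteq\cK$. Write $\theta=\Theta^2$ with $\Theta$ a character of $L^*$. Since $\Theta(\nu)=-1$, the restriction of $\Theta$ to $F^*$ is $\phi$. We first show that its Gauss sum $g_L(\Theta)$ equals $\pm Q$.

Let $T$ and $K$ be the tori of $G$ consisting respectively of
\[
\begin{pmatrix}1+a&0\\0&1-a\end{pmatrix}\ (a\ne\pm1),\
\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}1&\nu b\\b&1\end{pmatrix}\ (b\in F),\
\begin{pmatrix}0&\nu\\1&0\end{pmatrix}.
\]
The point $P=(1,0,-\nu)$ is fixed by $K$, and its $T$-orbit is the set of internal points of a secant. Hence averaging a function of $\pi_\theta$ over $T$ and then over $K$ gives a function vanishing at $P$. The $K$-fixed vectors of $\pi_\theta$ form a space of dimension one. It is spanned by the projection of $1_{\{P\}}$, which does not vanish at $P$. So the double average is zero, and the character values of $\pi_\theta$ at the products $tk$, $t\in T$, $k\in K$, have sum zero.

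If $t$ or $k$ is an involution, then so is $tk$. Exactly $\frac{Q+1}2+\frac{Q-1}2-1$ of these involutions are non-split, and they contribute $2(Q-1)$. Every other $tk$ has trace $2$ and determinant $(1-a^2)(1-\nu b^2)$. Its character value is $-\sum\theta(1+c\sqrt\nu)$, summed over the $c\in F$ for which $1-\nu c^2$ equals this determinant, with an extra $Q$ at the identity. Given $b$ and $c$, there are $1-\phi((c^2-b^2)(1-\nu b^2))$ solutions $a$. Since $\sum_{c\in F}\theta(1+c\sqrt\nu)=1$, we get
\begin{equation}\label{trace}
0=2(Q-1)+\Sigma,\qquad \Sigma=\sum_{b,c\in F}\theta(1+c\sqrt\nu)\,\phi\bigl((c^2-b^2)(1-\nu b^2)\bigr).
\end{equation}

Put $\im(a+b\sqrt\nu)=b$ and $H(z)=\Theta(z)\phi(\im z)$, a function on $L^*/F^*$. The summand of $\Sigma$ is $H(zw)H(z\bar w)$ with $z=1+c\sqrt\nu$ and $w=1+b\sqrt\nu$. The missing terms with $z=\sqrt\nu$ have sum $-1$, and so do those with $w=\sqrt\nu$. On $(L^*/F^*)^2$, the map $(z,w)\mapsto(zw,z\bar w)$ is two-to-one onto the pairs whose product has square norm. Also $\overline{H(z)}=H(\bar z)\phi(Nz)$. Therefore $\Sigma-2=I^2+\bar I^2$, where
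\[
I=\sum_zH(z)=\Theta(\sqrt\nu)\sum_{a\in F}\Theta(1+a\sqrt\nu)=\Theta(\sqrt\nu)\,g_L(\Theta)/g(\phi).
\]
As $|I|^2=Q$, equation (\ref{trace}) gives $I^2=-Q$. Hence $g_L(\Theta)=\pm Q$.

Now $\Theta^{Q+1}=\phi\circ N$ and $\Theta^4\ne1$. So $\Theta$ has order $d=4m$, where $m>1$ is odd and $p^{2h}\equiv-1\pmod m$. By Stickelberger's theorem, $\sum_u\xi(u)\{u/d\}=0$ for every odd Dirichlet character $\xi$ modulo $d$ with $\xi(p)=1$. If every prime divisor of $d$ divides the conductor of $\xi$, this sum is the generalized Bernoulli number $B_{1,\xi}$, which is non-zero \cite[Chapter 4]{w}. Let $\xi_4$ be the non-trivial character modulo $4$. A character $\xi_m$ modulo $m$ with $\xi_m(p)=\xi_4(p)$ is even. Taking $\xi=\xi_4\xi_m$, we see that such a $\xi_m$ must have a trivial component at some prime divisor of $m$.

For each prime $\ell\mid m$, the order of $p$ modulo $\ell$ is divisible by $4$. So the component at $\ell$ can be chosen to take any of the values $-1,i,-i$ at $p$. Products of two or more such values give both $1$ and $-1$. Hence $m$ is a power of one prime $\ell$, and $p\equiv1\pmod4$. Moreover $p$ is a primitive root modulo $m$, since otherwise some $\xi_m\ne1$ has $\xi_m(p)=1$. In particular, $4\mid\ell-1$ and $\ell-1\mid4h$.

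The $2$-part $\eta$ of $\Theta$ is the lift of a quartic character $\eta_0$ of $\GF(p)$. The Davenport--Hasse theorem gives $g_L(\eta)^2=Q\gamma^{4h}$, where $\gamma=J(\eta_0,\eta_0)\in\mathbb Z[i]$ has norm $p$. Modulo a prime above $\ell$ we have $g_L(\eta)\equiv g_L(\Theta)$, whence $\gamma^{4h}\equiv Q\equiv-1$. But $\ell$ splits in $\mathbb Z[i]$ and $\ell-1\mid4h$, so $\gamma^{4h}\equiv1$, a contradiction.
\end{proof}

{\bf Step 2.} {\em The characters with $j(\chi)=\pm1$.}

A subgroup of $(\mathbb Z/d\mathbb Z)^*$, $d>2$, is {\em balanced} if each of its cosets has half of its elements in $(0,d/2)$. We use the following criterion of Pomerance and Ulmer.

\begin{theorem}[{\cite[Section 2]{pu}}]\label{balanced}
Let $\xi$ be an odd character modulo $d$ that is trivial on a balanced subgroup. If $4\mid d$, assume also that $\xi(1+d/2)=-1$. Then the primitive character inducing $\xi$ takes the value $1$ at some odd prime divisor of $d$.
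\end{theorem}

In \cite{pu} this is applied to subgroups of bounded order. We need a version of that argument which is uniform in $h$.

\begin{lemma}\label{orders}
Let $q$ be large, and let $\chi$ have order $d\ge q^{1/3}$ and satisfy $j(\chi)=\pm1$. Then $\chi^r\in\{\bar\chi,\chi\phi\}$, where either $r=q$, or $q$ is a square and $r=\sqrt q$.
\end{lemma}
\begin{proof}
By Stickelberger's theorem, $H=\langle p\rangle$ is balanced modulo $d$. Its order divides $2h$. Suppose that $H$ contains neither $-1$ nor, in case $4\mid d$, the element $1+d/2$. Then Theorem \ref{balanced} applies to at least a quarter of the characters trivial on $H$.

For an odd prime $\ell\mid d$ write $d=\ell^ad_\ell$ with $\ell\nmid d_\ell$. Let $I_\ell$ be the group of units congruent to $1$ modulo $d_\ell$, let $i_\ell=|I_\ell\cap H|$, and let $r_\ell$ be the index of $\langle p\rangle$ in $\langle p,\ell\rangle$ modulo $d_\ell$. Among the characters trivial on $H$, those whose primitive character is $1$ at $\ell$ have proportion $i_\ell/(|I_\ell|r_\ell)$. Thus
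\[
\frac14\le\sum_\ell\frac{i_\ell}{|I_\ell|\,r_\ell}.
\]
At most one $\ell$ has $\ell^a>\sqrt d$, and its term is at most $4h/\sqrt d=o(1)$. For any other $\ell$, the integers $p^i\ell^k<\sqrt d$ are distinct modulo $d_\ell$. There are at least $(\log d)^2/(8\log p\log\ell)$ of them, so $r_\ell\ge\log q/(144\log\ell)$. Hence
\[
\frac14\le o(1)+\frac{144}{\log q}\sum_\ell\frac{i_\ell\log\ell}{|I_\ell|}.
\]
The product of the $I_\ell$ is direct, so $\prod i_\ell\le2h$. The primes with $i_\ell\ge\sqrt\ell$ therefore contribute at most $2\log(2h)$ to the last sum. Every other prime contributes $O(1)$, and $d<Q$ has $o(\log q)$ prime divisors. This is a contradiction.

So $|H|=2e$ with $e\mid h$, and $r=p^e$ satisfies $\chi^r\in\{\bar\chi,\chi\phi\}$. If $h/e$ is odd, then $\chi^q=\chi^r$. If $h/e$ is even, then $q^{1/3}\le d\le2r$ forces $h=2e$.
\end{proof}

For $r$ a power of $p$, we say that $\chi$ has {\em $r$-type} I, II or III if $\chi^r$ equals $\bar\chi$, $\chi\phi$ or $\chi$, respectively. We form four mutually orthogonal sums of spaces $V_\chi$, placing each $V_\chi$ only in the first sum for which it qualifies:
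\begin{itemize}
\item $W_1$ is given by the characters of $q$-type I;
\item $W_2$ by those of $q$-type II;
\item $W_3$ by those of $\sqrt q$-type I or II (and $W_3=0$ if $q$ is not a square);
\item $W_4$ by those of order less than $q^{1/3}$.
\end{itemize}
The numbers of summands of $W_3$ and $W_4$ are $n_3=O(\sqrt q)$ and $n_4=o(\sqrt q)$, the latter because $Q-1$ has $q^{o(1)}$ divisors. By Lemmas \ref{principal}, \ref{cusp} and \ref{orders}, for large $q$
\begin{equation}\label{kernel}
\cK\subseteq W_1\oplus W_2\oplus W_3\oplus W_4.
\end{equation}
The characters of $q$-type I are those trivial on $\GF(q)^*$. Hence $W_1$ is spanned by the functions $1_B-\delta$ with $B\in\cB$.

\medskip
{\bf Step 3.} {\em Triple products.}

Call $(\chi_1,\chi_2,\chi_3)$ {\em generic} if $\chi_1^2\chi_2^{\pm2}\chi_3^{\pm2}\ne1$ for all four choices of signs.

\begin{lemma}\label{triple}
{\rm(i)} Let $f_i$ lie in a sum of $k_i$ spaces $V_\chi$, for $i=1,2$, and let $f_3$ lie in the sum of all the $V_\chi$. Then
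\[
\E(f_1f_2f_3)=O\bigl(\sqrt{k_1k_2}\,\|f_1\|\,\|f_2\|\,\|f_3\|\bigr).
\]
{\rm(ii)} Let $(\chi_1,\chi_2,\chi_3)$ be generic, and let $r$ be a power of $p$ with $q\in\{r,r^2\}$. Suppose that $\chi_1$ has $r$-type {\rm I} or {\rm II}, and that $\chi_2,\chi_3$ either each have $r$-type {\rm I} or {\rm II}, or both have $r$-type {\rm III}. Then $\E(f_1f_2f_3)=0$ for all $f_i\in V_{\chi_i}$.
\end{lemma}
\begin{proof}
We study $\tau(v_1,v_2,v_3)=\E(e_{\chi_1,v_1}e_{\chi_2,v_2}e_{\chi_3,v_3})$. If the $v_i$ are distinct, we may take them to be $(1,0),(0,1),(1,1)$. In the coordinates $y_i=x(v_i)$, the form $4\Delta$ becomes $D(y)=\sum y_i^2-2\sum_{i<k}y_iy_k$. Put $\kappa_0=\chi_1\chi_2\chi_3$ and $\kappa_i=\chi_i^2\bar\kappa_0$ for $i=1,2,3$. Then
\[
\tau=\frac{\kappa_0(4)\bigl(X(\kappa_0)-X(\kappa_0\phi)\bigr)}{Q(Q-1)},\qquad
X(\kappa)=\sum_{y\in\PG(2,Q)}\bar\kappa(D(y))\prod_{i=1}^3\chi_i^2(y_i).
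\]
This is the two-dimensional Selberg sum of Evans \cite{ev}; we include an evaluation. For $\kappa_0\ne1$, expanding each character by its Gauss sum gives
\[
(Q-1)g(\kappa_0)X(\kappa_0)\prod_ig(\bar\chi_i^2)=
\sum_{s,z_1,z_2,z_3\in F^*}\kappa_0(s)\prod_i\bar\chi_i^2(z_i)\sum_{y\in F^3}\psi(sD(y)+z\cdot y).
\]
The inner sum is $\phi(s)g(\phi)^3\psi(u_1+u_2+u_3)$, where $u_1=z_2z_3/(4s)$ and cyclically. The map $z\mapsto u$ is two-to-one onto the triples for which $su_1u_2u_3$ is a non-zero square, and $z_1^2=4su_2u_3/u_1$. So the right side is
\[
g(\phi)^3\bar\kappa_0(4)\sum_{s,u}\phi(s)\bigl(1+\phi(su_1u_2u_3)\bigr)\prod_{i=1}^3\kappa_i(u_i)\psi(u_i).
\]
Summing over $s$, we obtain
\begin{equation}\label{selberg}
X(\kappa_0)=\frac{g(\phi)^3\bar\kappa_0(4)}{g(\kappa_0)}\prod_{i=1}^3\frac{g(\kappa_i\phi)}{g(\bar\chi_i^2)}.
\end{equation}
Replacing $\chi_1$ by $\chi_1\phi$ gives the formula for $X(\kappa_0\phi)$. Further, $X(1)$ is minus the sum of $\prod\chi_i^2(y_i)$ over the conic $D=0$. In all cases $X=O(Q)$, so $\tau=O(1/Q)$ for distinct $v_i$.

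(i) For fixed $v$, Lemma \ref{frame} gives $\sum_{v_3}|\tau(v,v,v_3)|^2\le2$, and likewise for the other coincidences. Hence $\sum_{R^3}|\tau|^2=O(Q)$. Let $M:V_{\chi_1}\otimes V_{\chi_2}\to V_{\chi_3}$ be multiplication followed by orthogonal projection. By Lemma \ref{frame} the trace of $MM^*$ is $O(Q)$, and by Schur's lemma $MM^*$ is scalar. So $M$ has operator norm $O(1)$.

For distinct spaces $V_{\chi_3}$, the images of the maps $M^*$ lie in different isotypic components, and so are orthogonal. Thus multiplication followed by projection onto the sum of all the $V_\chi$ also has norm $O(1)$. This is the case $k_1=k_2=1$, and the Cauchy--Schwarz inequality gives the rest.

(ii) If two of the $v_i$ coincide, a split torus fixing the three points acts on the product by a character $\chi_1^2\chi_2^{\pm2}\chi_3^{\pm2}\ne1$, so $\tau=0$. Otherwise, by (\ref{selberg}), we must show that $j(\kappa_0)j(\kappa_1)j(\kappa_2)j(\kappa_3)=1$. Up to order, the types are as follows.
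\begin{itemize}
\item (I,II,II) or (I,III,III). Then $\kappa_0^r=\bar\kappa_1$ and $\kappa_2^r=\bar\kappa_3$, and (\ref{rules}) applies.
\item (II,I,I). Then $\kappa_0^r=\kappa_1\phi$ and $\kappa_2^r=\kappa_3\phi$, and (\ref{rules}) applies.
\item (II,II,II) or (II,III,III). Then $\kappa_i^r=\kappa_i\phi$, so $g(\kappa_i)=g(\kappa_i\phi)$ for all $i$.
\item (I,I,I). Then $\kappa_i^{r+1}=1$ for all $i$. A non-trivial character $\kappa$ of $\GF(r^2)^*$ with $\kappa^{r+1}=1$ has Gauss sum $r\kappa(\epsilon)$, where $\epsilon^{r-1}=-1$. If $r=q$, all $j(\kappa_i)$ therefore equal $\phi(\epsilon)$. If $r^2=q$, they all equal $1$, by the Davenport--Hasse theorem.\qedhere
\end{itemize}
\end{proof}

A triple of characters from $W_1\oplus W_2$ with at least one member from $W_2$ is generic. Indeed, suppose that $\chi_1\chi_2^{\pm1}\chi_3^{\pm1}\in\{1,\phi\}$. If exactly one member came from $W_2$, it would have $q$-type I. If exactly two did, the third would satisfy $\chi^{q-1}=\chi^{q+1}=1$, so $\chi^2=1$. If all three did, taking $(q-1)$-th powers would give $\phi=1$. Consequently, for every odd $q$,
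\begin{equation}\label{vanish}
\E(bf_1f_2)=0\qquad\text{for }b\in W_2\text{ and }f_1,f_2\in W_1\oplus W_2.
\end{equation}

\begin{lemma}\label{small}
If $S$ is uniform of density $\mu\le\delta$ and $s\in W_3\oplus W_4$ is real, then $\E(1_Ss^2)=o(\|s\|^2)$.
\end{lemma}
\begin{proof}
Put $f=1_S-\mu$, so that $\|f\|\le\sqrt\delta$. It suffices to prove $\E(fs^2)=o(\|s\|^2)$ for $s\in W_3$ and for $s\in W_4$ separately. For $s\in W_4$, Lemma \ref{triple}(i) gives the bound $O(n_4\sqrt\delta\,\|s\|^2)$, as required.

Let $s\in W_3$, and decompose $f$ according to (\ref{kernel}). Its component in $W_4$ contributes $O(\sqrt{n_3n_4\delta}\,\|s\|^2)=o(\|s\|^2)$. For the other components, generic triples contribute nothing by Lemma \ref{triple}(ii): take $r=\sqrt q$ for $W_3$, and $r=q$ for $W_1\oplus W_2$, noting that the characters of $W_3$ have $q$-type III. Any two spaces $V_\chi$ form a non-generic triple with at most two spaces. Write $s_V$ for the component of $s$ in a summand $V$ of $W_3$. By Lemma \ref{triple}(i) and Cauchy--Schwarz, the non-generic triples contribute
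\[
O\Bigl(\sum_V\|s_V\|\,\|s\|\,\|f\|\Bigr)=O\bigl(\sqrt{n_3\delta}\,\|s\|^2\bigr)=o(\|s\|^2).\qedhere
\]
\end{proof}

{\bf Step 4.} {\em The space $W_1$ and the elliptic quadric.}

Regard $F^3$ as a vector space over $\GF(q)$. The condition $\Delta(x)\in\nu\,\GF(q)$ defines a non-singular quadric $\cQ$ of $\PG(5,q)$. Over each point of $\cC$ lies a line of $\cQ$, which we call {\em special}. Let $Y$ be the union of the special lines. Every other point of $\cQ$ lies over an internal point. There are two over each internal point, and they are interchanged by the automorphism $\sigma:x\mapsto\epsilon x$ of $\cQ$, where $\epsilon^{q-1}=-1$. Thus $|\cQ|=(q+1)(q^3+1)$ and $\cQ=Q^-(5,q)$. In dual form, this configuration underlies the hemisystems of Cossidente and Penttila \cite{cp}.

For $y\in\cQ$, let $y^\perp$ be the set of points of $\cQ$ equal to or collinear with $y$. Let $A$ be the matrix of this relation. Its eigenvalues on the functions of sum zero are $q$ and $-Q$. Let $Z$ be the real eigenspace for $-Q$. Its members have sum zero on each line of $\cQ$, and it is spanned by the functions
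\[
z_y=1_{y^\perp}-q1_{\{y\}}-\frac1{q+1},\qquad y\in\cQ.
\]
The tight Krein condition, as in Cameron, Goethals and Seidel \cite{cgs}, states that
\begin{equation}\label{krein}
\sum_{x\in\cQ}z(x)z'(x)z''(x)=0\qquad\text{for all }z,z',z''\in Z.
\end{equation}
Indeed, the cosine of the angle between $z_y$ and $z_{y'}$ is $1$, $-1/q$ or $1/Q$, for $1$, $q(Q+1)$ and $q^4$ points $y'$ respectively. The cubes of these cosines have sum zero, so $\sum_yz_y\otimes z_y\otimes z_y=0$.

Write $(c,v)$, with $c\in F^*/\GF(q)^*$ and $v\in R$, for the point of $Y$ given by the form $c\det(v,\cdot)^2$. For $y=(c,v)$, a point $x\in\cQ$ lies in $y^\perp$ if and only if $c\,x(v)\in\nu\,\GF(q)$. Hence $y^\perp\setminus Y$ maps bijectively onto $B_y=B(v,c^2/\nu)$. The map $y\mapsto B_y$ is onto $\cB$, with fibres $\{y,\sigma y\}$.

Let $\Gamma$ denote both the graph on $Y$ joining collinear points of different special lines, and its adjacency matrix. Adjacency means that $cc'\det(v,v')^2\in\nu\,\GF(q)^*$. For a character $\alpha$ of $F^*/\GF(q)^*$, the matrix $\Gamma$ sends the function $\alpha(c)\omega(v)$ to
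\[
\alpha(\nu/c)\sum_{v'\ne v}\bar\alpha^2(\det(v,v'))\,\omega(v').
\]
If $\alpha^2\ne1$, the matrix $(\bar\alpha^2(\det(v,v')))$ has orthogonal rows of length $q$. For $\alpha=1$ the eigenvalues are $Q$ (once) and $-1$, and for $\alpha=\phi$ they are $-Q$ (once) and $1$. So $\Gamma$ is connected, it is bipartite with sign function $\rho(c,v)=\phi(c)$, and its eigenvalues other than $\pm Q$ lie in $[-q,q]$.

Functions on $Y$ are extended by zero to $\cQ$, and $|\cdot|$ denotes the Euclidean norm on $\cQ$. The Rayleigh quotient of $\rho$ for $A$ is the least eigenvalue $-Q$, so $\rho\in Z$. Also $\rho\circ\sigma=(-1)^{(q+1)/2}\rho$. For a function $a$ on $\fI$, let $a(B)$ denote its mean on $B$.

\begin{lemma}\label{extend}
Let $a\in W_1$ be real. Its lift to $\cQ\setminus Y$ extends to a $\sigma$-invariant function $\hat a\in Z$ orthogonal to $\rho$. The restriction $w$ of $\hat a$ to $Y$ satisfies
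\[
|w|^2\le2Q(q+1)\|a\|^2,\qquad\sum_{y\in Y}\bigl(w(y)+(q-1)a(B_y)\bigr)^2\le|w|^2/Q.
\]
\end{lemma}
\begin{proof}
The lift of $1_{B_y}-\delta$ is extended by $z_y+z_{\sigma y}$. Taking linear combinations and subtracting the projection on $\rho$, we obtain $\hat a$. The function $w$ is orthogonal to $\rho$ and has sum zero on each special line. So $|\Gamma w|\le q|w|$, and $Aw=\Gamma w$ on $Y$.

The projection $w_Z$ of $w$ on $Z$ satisfies $(Q+q)|w_Z|^2=w\cdot(qw-Aw)\le2q|w|^2$. Therefore $|w|^2=\hat a\cdot w_Z\le\sqrt\delta\,|\hat a|\,|w|$. As $|\hat a|^2=|w|^2+Q(Q-1)\|a\|^2$, the first inequality follows. The equation $A\hat a=-Q\hat a$ at $y\in Y$ reads $Q(q-1)a(B_y)+(\Gamma w)(y)=-Qw(y)$, which gives the second.
\end{proof}

Let $a_1,a_2,a_3\in W_1$ be real. By (\ref{krein}), $Q(Q-1)\E(a_1a_2a_3)=-\sum_Yw_1w_2w_3$. We replace each $w_i(y)$ by $-(q-1)a_i(B_y)$, and bound the sum of a product of three functions by the product of their norms. Lemma \ref{extend} then yields
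\begin{align}
\sum_{B\in\cB}a_i(B)^2&=O(q\|a_i\|^2),\label{square}\\
\E(a_1a_2a_3)&=\delta\sum_{B\in\cB}a_1(B)a_2(B)a_3(B)+O\bigl(q^{-1/2}\|a_1\|\,\|a_2\|\,\|a_3\|\bigr).\label{cube}
\end{align}

{\bf Step 5.} {\em Identifying the uniform set.}

Let $S$ be uniform of density $\mu$, with $0<\mu\le\delta$. By (\ref{kernel}),
\[
f=1_S-\mu=a+b+s,\qquad a\in W_1,\quad b\in W_2,\quad s\in W_3\oplus W_4.
\]
We have $\|s\|^4=\E(1_Ss)^2\le\mu\,\E(1_Ss^2)$, so $\|s\|^2=o(\mu)$ by Lemma \ref{small}. Next, $\E(f^2s)=(1-2\mu)\|s\|^2$ and $|\E(fs^2)|\le\|s\|^2$, while $\E(s^3)=O(\sqrt q\,\|s\|^3)=o(\mu)$ by Lemma \ref{triple}(i). With (\ref{vanish}), this gives
\[
\E(a^3)=\E((f-s)^3)=\E(f^3)+o(\mu)=(1+o(1))\mu.
\]
Put $\lambda=\mu/\delta\le1$. By (\ref{square}) and (\ref{cube}),
\[
\sum_Ba(B)^2=O(\lambda),\qquad\sum_Ba(B)^3=(1+o(1))\lambda.
\]
Here $a(B)=|S\cap B|/|B|-\mu$, because $1_B-\delta\in W_1$.

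Let $\cL=\{B:a(B)>q^{-1/5}\}$. The sets outside $\cL$ contribute at most $o(\lambda)$ to the sum of cubes, and $|\cL|=O(q^{2/5}\lambda)$. By (\ref{meet}) and inclusion--exclusion,
\[
\sum_{B\in\cL}a(B)\le\lambda+4|\cL|^2/q=(1+o(1))\lambda.
\]
Comparing with the sum of cubes, we find a set $B\in\cB$ with $a(B)\ge1-o(1)$.

It remains to show that $S=B$. Put $f'=1_S-1_B$ and $\eta=\|f'\|^2$. Since $|S|\le|B|$ and $|B\setminus S|=o(|B|)$, we have $\eta=o(\delta)$ and $\|1_Bf'\|^2\ge\eta/2$. Decompose $f'=(\mu-\delta)+a'+b'+s'$ as above. Then $|\mu-\delta|\le\eta$ and $|a'(B)|\le2\eta/\delta$. By (\ref{meet}), the function $1_B-\delta$ has mean $O(1/q)$ on each $B'\ne B$. So (\ref{vanish}), (\ref{square}) and (\ref{cube}) give
\begin{align*}
\|1_B(a'+b')\|^2&=\delta\|a'+b'\|^2+\E\bigl((1_B-\delta)a'^2\bigr)\\
&\le\delta\,a'(B)^2+O(\eta/q)\le4\eta^2/\delta+O(\eta/q)=o(\eta).
\end{align*}
Also $\|1_Bs'\|^2=o(\eta)$, by Lemma \ref{small} applied to $B$. The triangle inequality now gives $\sqrt{\eta/2}\le\eta+o(\sqrt\eta)$, which forces $\eta=0$ for large $q$. Hence $S=B$, and Theorems \ref{uniform} and \ref{main} are proved.

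\section{Proof of Theorem \ref{exact}}

For $q=3$ the statement follows from the classification of Penttila and Royle \cite{pr}, as noted in \cite{ds}. Let $q\ge5$ be non-exceptional, let $S=\cU\setminus\cC$, and put $f=1_S-\delta$. By Lemmas \ref{principal} and \ref{cusp}, $f=a+b$ with $a\in W_1$ and $b\in W_2$. Since $f^2=(1-2\delta)f+\delta(1-\delta)$, equation (\ref{vanish}) gives
\[
0=\E(f^2b)=(1-2\delta)\|b\|^2.
\]
So $f\in W_1$. Let $\hat f$ and $w$ be given by Lemma \ref{extend}.

The function $u_0=\hat f+\delta$ has sum $2$ on each line of $\cQ$, and off $Y$ it is the lift of $1_S$. The line joining two adjacent vertices $y,y'$ of $\Gamma$ has no further point in $Y$, so $u_0(y)+u_0(y')$ is an integer. As $\Gamma$ is connected and bipartite, there is a real $\beta$ with $|\beta|\le1/2$ such that $u=u_0-\beta\rho$ is integer-valued.

If $q\equiv1\pmod4$, then $\beta=0$. Indeed, in this case $\rho\circ\sigma=-\rho$, so $2\beta$ is an integer. If $\beta=\pm1/2$, each of the $(q+1)/2$ pairs $\{y,\sigma y\}$ on a special line would contribute an odd integer to the sum of $u_0$. This is impossible, as $(q+1)/2$ is odd and the sum is $2$. So for every $q$, the function $u$ is $\sigma$-invariant and $u-\delta\in Z$.

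The function $M=u^2-u$ is non-negative and supported on $Y$. Write $M(X)$ for its sum over a set $X$. On $Y$ we have the orthogonal decomposition $u=w+\delta-\beta\rho$, and $|w|^2\le4Q(1-\delta)$ by Lemma \ref{extend}. Since $|Y|=(q+1)(Q+1)$,
\[
M(Y)=|w|^2+(\beta^2+\delta^2-\delta)|Y|\le2(q-1)^2+\beta^2(q+1)(Q+1).
\]
Put $m=(M(Y)-2q(q-3))/(q+1)$. Then
\begin{equation}\label{upper}
m\le2+\beta^2(Q+1)<(q-1)(q-4),
\end{equation}
where we use $\beta=0$ for $q=5$, and $|\beta|\le1/2$ for $q\ge7$.

By (\ref{krein}), the function $(u-\delta)^2=M+(1-2\delta)(u-\delta)+\delta(1-\delta)$ is orthogonal to every $z_y$. Also $(u-\delta)\cdot z_y=-(Q+q)(u(y)-\delta)$. Hence
\begin{equation}\label{local}
M(y^\perp)-qM(y)=m+q(q-3)u(y)\qquad\text{for all }y\in\cQ.
\end{equation}
In particular, $M(x^\perp)=m$ whenever $x$ lies over a point of $\fI\setminus S$. So $m\ge0$ and $M(Y)>0$. If $u$ were non-negative, then $\sigma$-invariance and the line sums would force $u\le1$ on $Y$, giving $M=0$. So there is a point $y\in Y$ with $u(y)=-n<0$.

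Suppose that $B_y\not\subseteq S$. Then some $x\in y^\perp$ lies over a point of $\fI\setminus S$, and $n(n+1)=M(y)\le M(x^\perp)=m$. By (\ref{upper}), $n\le q-4$. Both $y$ and $\sigma y$ lie in $y^\perp$, so $M(y^\perp)\ge2M(y)$, and (\ref{local}) gives
\[
m\ge n\bigl(q(q-3)-(q-2)(n+1)\bigr).
\]
The right side is concave in $n$. It equals $(q-1)(q-4)$ at $n=1$, and $2(q-3)(q-4)$ at $n=q-4$. So $m\ge(q-1)(q-4)$, against (\ref{upper}).

Therefore $B_y\subseteq S$. The two sets have the same size, so $\cU=\cC\cup B_y$ is of BEHS-type, and Theorem \ref{exact} is proved.

\end{document}
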